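\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,final,hyperindex]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fV}{\mathfrak V}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[The local Specht property for three-step solvable Lie algebras]
{The local Specht property for three-step solvable Lie algebras via
Witt type algebras and relation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is unknown whether every system of Lie identities in characteristic
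zero is equivalent to a finite one, even for solvable Lie algebras of
derived length three. We settle the finite rank form of this problem for
that class: a finitely generated free solvable Lie algebra of derived
length three satisfies the ascending chain condition on T-ideals. The
same is proved for every nilpotent-by-abelian-by-nilpotent variety.
The inner derivations do not suffice, since their invariant bilinear
forms produce infinite chains of ideals. We use instead the commutative
associative product of a transposed Poisson algebra of Witt type. We first
prove a basis theorem for the symmetric algebras attached to such algebras
and apply it to free abelian-by-nilpotent Lie algebras. We then carry the
chain condition through nilpotent extensions by means of relation modules
and Koszul homology. Consequences for representations and for groups are
also given.
\end{abstract}

\subjclass[2020]{17B01, 17B30, 17B35, 17B63, 13E05, 20E10}

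\keywords{Specht problem; T-ideal; solvable Lie algebra; transposed
Poisson algebra; Witt type algebra; relation module}

\maketitle

\tableofcontents

\allowdisplaybreaks

\section{Introduction}

The purpose of this paper is to prove that, in characteristic zero, every
system of identities in a bounded number of variables is finitely based
on solvable Lie algebras of derived length three, and more generally on
nilpotent-by-abelian-by-nilpotent Lie algebras.

\subsection{The Specht problem for Lie algebras}

A \textbf{T-ideal} of a relatively free algebra is an ideal preserved by
all endomorphisms. We abbreviate ``ascending chain condition'' to ACC.

\begin{defi}
A variety of Lie algebras is \textbf{Specht} if its free algebra of
countable rank satisfies the ACC on T-ideals. It is \textbf{locally
Specht} if each of its free algebras of finite rank does.
\end{defi}

We write $\fN_c$ for the variety of nilpotent Lie algebras of class at
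most $c$ and put $\fA=\fN_1$. The product $\mathfrak U\fV$ consists of the
algebras having an ideal in $\mathfrak U$ with quotient in $\fV$. Thus
$\fA^\ell$ is the variety of solvable Lie algebras of derived length at
most $\ell$.

Associative algebras in characteristic zero have the Specht property by
Kemer's theorem (\cite{Kem}). For Lie algebras there are counterexamples
in every positive characteristic (\cite{VL,Dre74}), while in
characteristic zero the problem is open; see the recent survey
\cite{Dre26}. The classical positive results cover $\fN_c\fA$
(Krasil'nikov \cite{Kra}), $\fA\fN_2$ (Volichenko \cite{Vol}) and the
varieties generated by finite-dimensional Lie algebras (Il'tyakov
\cite{Ilt}). In all these varieties the free algebras of finite rank have
polynomial growth. This is no longer so in $\fA^3$ (\cite{Lic}).

The local and the full forms of the problem are linked by the following
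standard observation.

\begin{pro}\label{pro:ladder}
Over an infinite field, if $\fV\fA$ is locally Specht, then $\fV$ is
Specht.
\end{pro}

Indeed, the derived algebra $F'$ of a free Lie algebra $F$ of rank two is
free of countable rank (\cite{Bah}). Hence distinct subvarieties of $\fV$
define distinct verbal ideals of $F'$. These ideals are preserved by the
derivations and the endomorphisms of $F'$, so they are T-ideals of $F$.

The solvable case of the Specht problem is therefore a sequence of
statements of increasing strength:
\begin{equation}\label{eq:ladder}
\fA^2\text{ is Specht}\ \Leftarrow\
\fA^3\text{ is locally Specht}\ \Leftarrow\
\fA^3\text{ is Specht}\ \Leftarrow\
\fA^4\text{ is locally Specht}\ \Leftarrow\cdots.
\end{equation}
To our knowledge, only the first of them was known. Our main result
contains the second.

\begin{thm}\label{thm:main}
Over a field of characteristic zero, the variety $\fN_c\fA\fN_d$ is
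locally Specht for all $c,d\geq1$. In particular, every finitely generated
free solvable Lie algebra of derived length three satisfies the ACC on
T-ideals.
\end{thm}

By Proposition~\ref{pro:ladder}, this strengthens Krasil'nikov's theorem,
which is not used in the proof. We do not solve the Specht problem itself:
the third statement in Eq.~(\ref{eq:ladder}) is left open.

\subsection{Witt type algebras and their symmetric algebras}

\begin{defi}(\cite{BBGW})
A \textbf{transposed Poisson algebra} is a commutative associative algebra
with a Lie bracket such that $2z\cdot[x,y]=[z\cdot x,y]+[x,z\cdot y]$ for
all $x,y,z$.
\end{defi}

Any derivation $P$ of a commutative associative algebra gives such a
structure, said to be of \textbf{Witt type}, by
$[x,y]=P(x)\cdot y-x\cdot P(y)$. We need one family of examples.

\begin{ex}\label{ex:Witt}
Let $A$ be a commutative associative algebra and $M$ be an $A$-module.
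Give $A\oplus M$ the product $(a+m)\cdot(b+n)=ab+an+bm$ and the derivation
$P(a+m)=-m$. The resulting Witt type algebra $\mathcal W(A,M)$ has the
bracket
\[
[a+m,b+n]=an-bm,\qquad\forall a,b\in A,\ m,n\in M.
\]
So $M$ is an abelian ideal on which $\ad a$ is the multiplication by $a$.
We denote by $\delta_a$ the extension of this operator to a derivation of
the symmetric algebra $S(M)$.
\end{ex}

The free metabelian Lie algebra of rank $r$ lies in such an algebra, with
$A=\K[t_1,\dots,t_r]$, by the Magnus embedding. Its inner derivations give
$\delta_a$ only for linear $a$, and these are too few for a chain
condition.

\begin{ex}\label{ex:chain}
Let $A=M=\K[t]$, and write $y_i$ for $t^i$ regarded as a generator of
$S(M)$. Define a symmetric bilinear form $\mathcal B_n$ on $M$ by
$\mathcal B_n(y_i,y_j)=(-1)^i$ if $i+j=2n$, and $\mathcal B_n(y_i,y_j)=0$
otherwise. It is invariant under $\ad t$. As a functional on $S^2(M)$, it
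therefore kills the image of $\delta_t$, and it kills $y_i^2$ exactly when
$i\neq n$. Hence the $\delta_t$-stable ideals generated by
$y_0^2,\dots,y_n^2$ increase strictly. This chain is well known; see
\cite[Remark 1.3]{LS}.
\end{ex}

Liu and Bai (\cite{LB}) showed that, on a transposed Poisson algebra, a
nondegenerate bilinear form can be invariant for both operations only in a
trivial case. They built their bialgebra theory by keeping the invariance
for the product and giving it up for the bracket. A similar conflict between
the two operations appears in our setting, and here it is an advantage. If
a form $\mathcal B$ on $M$ is invariant under $\ad a$ and $\ad b$, then
$\mathcal B(abm,n)=\mathcal B(m,abn)$, which is invariance for the
multiplication by $ab$. Invariance under $\ad(ab)$ gives the opposite
sign, so that $\mathcal B(abM,M)=0$. Thus the forms $\mathcal B_n$ with
$n\geq1$ disappear once the product of $\mathcal W(A,M)$ is taken into
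account.

Theorem~\ref{thm:basis} shows that no other obstruction remains: the
ideals of $S(M)$ stable under all $\delta_a$ satisfy the ACC. Its proof
combines Cohen's use of Higman's lemma (\cite{Coh,Hig}) with a
symmetrization argument of the kind used by Sam in \cite{Sam}.
Substitutions that act as symmetric functions are also a familiar tool in
finite basis problems; see \cite{FKK} for a recent instance concerning
tensor modules over vector fields.

\subsection{Relation modules and nilpotent extensions}

Let $F$ be a free Lie algebra of finite rank. Its T-ideals are stable
under $\mathrm{Der}(F)$, and this is the only property of T-ideals that we
use. For a free abelian-by-nilpotent algebra $L=F/J$, we find derivations
whose leading terms are the operators $\delta_a$ of a Witt type algebra.
This gives the ACC on the derivation-stable ideals of $S(L^{\oplus n})$
for every $n$ (Theorem~\ref{thm:base}).

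The next step is valid for an arbitrary variety. We prove that this
property of $L=F/J$ implies the ACC on the T-ideals of $F/\gamma_{c+1}(J)$
(Theorem~\ref{thm:transfer}), where $\gamma_k$ denotes the $k$-th term of
the lower central series. A stable subspace of the relation module
$J/[J,J]$ is determined by the right ideal generated by its coordinates,
up to an error. The error is a second homology group, which we control by
a Koszul complex.

\subsection{Layout of the paper}

Section~\ref{S2} contains the basis theorem for Witt type algebras, the
action of derivations on relation modules, and the chain condition for the
symmetric algebras of free abelian-by-nilpotent Lie algebras.

Section~\ref{S3} treats nilpotent extensions, completes the proof of
Theorem~\ref{thm:main} and draws its consequences. One computation of
leading terms is postponed to the Appendix.

From now on $\K$ is a field of characteristic zero. We fix $r\geq1$ and
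write $F$ for the free Lie algebra on $x_1,\dots,x_r$, graded by degree,
$V$ for the span of the $x_i$, and $\D$ for $\mathrm{Der}(F)$. Unadorned
tensor products are over $\K$, and $\D$ acts diagonally on tensor
products.

\section{Witt type algebras and abelian-by-nilpotent Lie algebras}\label{S2}

After two elementary lemmas, we prove the basis theorem for Witt type
algebras. We then describe the associative algebra of operators that $\D$
induces on a relation module. For a free nilpotent quotient of $F$, its
leading terms bring us back to a Witt type algebra.

\subsection{Filtrations and symmetric tensors}

\begin{defi}
Let $\Omega$ be a set of linear operators on a vector space $Y$. We call
$Y$ \textbf{$\Omega$-Noetherian} if its $\Omega$-stable subspaces satisfy
the ACC.
\end{defi}

This property passes to subquotients, extensions and finite direct sums.
We use filtrations of two kinds:
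\begin{enumerate}
\item[(a)] ascending filtrations $0=Y_{-1}\subseteq Y_0\subseteq\cdots$
with union $Y$;
\item[(b)] descending filtrations $Y=Y^0\supseteq Y^1\supseteq\cdots$ of a
graded space by graded subspaces, such that each homogeneous component
meets $Y^w$ trivially for large $w$.
\end{enumerate}
In case (b) we consider only graded subspaces of $Y$. If an operator maps
$Y_p$ into $Y_{p+e}$ for all $p$, or $Y^w$ into $Y^{w+e}$ for all $w$, its
\textbf{symbol} is the induced operator of degree $e$ on $\gr Y$. The
following lemma is the usual comparison of leading terms.

\begin{lem}\label{lem:gr}
For a filtration of either kind, if $Z\subseteq Z'$ and $\gr Z=\gr Z'$,
then $Z=Z'$. If an operator preserves $Z$, then its symbol preserves
$\gr Z$.
\end{lem}

\begin{lem}\label{lem:power}
Let $\Lambda=\K1+\Lambda_+$ be a unital associative algebra, where the
subspace $\Lambda_+$ is closed under multiplication. Write $a^{(i)}$ for
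the copy of $a$ in the $i$-th factor of $\Lambda^{\otimes n}$. Then the
unital algebra $(\Lambda^{\otimes n})^{\mathfrak S_n}$ is generated by the
elements
\[
p(a)=a^{(1)}+\cdots+a^{(n)},\qquad a\in\Lambda_+.
\]
\end{lem}

\begin{proof}
For $a_1,\dots,a_k\in\Lambda_+$, put
$m(a_1,\dots,a_k)=\sum a_1^{(i_1)}\cdots a_k^{(i_k)}$, where the sum is
over pairwise distinct indices. In characteristic zero these elements,
with $k\geq0$, span the invariants. The assertion follows by induction on
$k$ from
\[
p(a)\,m(a_1,\dots,a_k)=m(a,a_1,\dots,a_k)
+\sum_{j=1}^k m(a_1,\dots,aa_j,\dots,a_k).\qedhere
\]
\end{proof}

\subsection{A basis theorem for Witt type algebras}

Recall Higman's lemma (\cite{Hig}). Let $\Sigma$ be a
well-partially-ordered set. For finite words in $\Sigma$, write
$u\preceq v$ if $v$ is obtained from $u$ by increasing letters and
inserting letters. Then $\preceq$ is a well-partial-order; equivalently,
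the upward closed sets of words satisfy the ACC.

\begin{thm}\label{thm:basis}
Let $A=\K[t_1,\dots,t_s]$, let $A_+=(t_1,\dots,t_s)$, and let $M$ be a
finitely generated $A$-module. Then $S(M)$ satisfies the ACC on the ideals
that are stable under $\delta_a$ for all $a\in A_+$.
\end{thm}

\begin{proof}
A surjection of $A$-modules induces a surjection of symmetric algebras
commuting with the $\delta_a$. So we may assume that $M$ is free, with
basis $e_1,\dots,e_h$. By Lemma~\ref{lem:gr}, applied to the ascending
filtration by degree, it suffices to consider ideals $I=\bigoplus_nI_n$
with $I_n\subseteq S^n(M)$.

Let $\pi:M^{\otimes n}\to S^n(M)$ be the multiplication map. The algebra
$A^{\otimes n}$ acts on $M^{\otimes n}$, and
$\pi(p(a)\tau)=\delta_a\pi(\tau)$. For a stable graded ideal $I$, put
\[
\widetilde I_n=\{\tau\in M^{\otimes n}\mid
\pi(f\tau)\in I_n\text{ for all }f\in A^{\otimes n}\}.
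\]
This is an $\mathfrak S_n$-stable $A^{\otimes n}$-submodule of
$M^{\otimes n}$. We have
$\widetilde I_n\otimes M\subseteq\widetilde I_{n+1}$, because $I$ is an
ideal and
\[
\pi\big((f\otimes a)(\tau\otimes m)\big)=\pi(f\tau)\cdot(am).
\]

We claim that
\begin{equation}\label{eq:recover}
\pi(\widetilde I_n)=I_n.
\end{equation}
Let $z\in I_n$, and let $\tau$ be the symmetric tensor with $\pi(\tau)=z$.
For $f\in A^{\otimes n}$ we have $\pi(f\tau)=\pi(\bar f\tau)$, where
$\bar f$ is the average of $f$ over $\mathfrak S_n$. By
Lemma~\ref{lem:power}, $\bar f$ is a polynomial in the $p(a)$ with
$a\in A_+$. Hence $\pi(f\tau)$ is obtained from $z$ by applying a
polynomial in the $\delta_a$, and it lies in $I_n$. So
$\tau\in\widetilde I_n$, which proves Eq.~(\ref{eq:recover}).

Let $\Sigma$ be the set of monomials $t^\alpha e_j$, partially ordered by
divisibility. It is well-partially-ordered by Dickson's lemma. Choose also
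a total well-order on $\Sigma$ that is compatible with multiplication by
monomials. The words of length $n$ in $\Sigma$ form a basis of
$M^{\otimes n}$, and we order them lexicographically. Let $\mathrm{in}(I)$
be the set of leading words of the nonzero elements of all the
$\widetilde I_n$.

Multiplying one tensor factor by a monomial preserves $\widetilde I_n$.
Inserting a fixed letter at a fixed position maps $\widetilde I_n$ into
$\widetilde I_{n+1}$. Both operations preserve the lexicographic order.
Hence $\mathrm{in}(I)$ is upward closed for $\preceq$, and by Higman's
lemma it stabilizes along every ascending chain of stable graded ideals.

Finally, suppose that $I\subseteq I'$ and
$\mathrm{in}(I)=\mathrm{in}(I')$. The words of length $n$ are
well-ordered, so $\widetilde I_n=\widetilde{I'}_n$ for every $n$. By
Eq.~(\ref{eq:recover}), $I=I'$.
\end{proof}

\subsection{Relation modules and derivations}\label{ss:rel}

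Every T-ideal $J$ of $F$ is $\D$-stable. To see this, apply the
endomorphism $x_i\mapsto x_i+\lambda D(x_i)$ to an element of $J$ and take
the coefficient of $\lambda$. Every $\D$-stable subspace of $F$ is an
ideal, since $\D$ contains the inner derivations.

Let $J$ be a $\D$-stable ideal of $F$ and let $U=U(F/J)$ be the enveloping
algebra. The left $U$-module $E=J/[J,J]$ is the \textbf{relation module}
of $F/J$. There is a unique linear map $\partial:F\to U\otimes V$ such
that
\begin{equation}\label{eq:Fox}
\partial x_i=1\otimes x_i,\qquad
\partial[a,b]=a\,\partial b-b\,\partial a,\qquad\forall a,b\in F.
\end{equation}
By the Magnus--Shmel'kin embedding theorem (\cite{Shm}; see also
\cite{Bah}), it induces an exact sequence of left $U$-modules
\begin{equation}\label{eq:Magnus}
0\longrightarrow E\xrightarrow{\ \partial\ }U\otimes V
\xrightarrow{\ \mu\ }U\longrightarrow\K\longrightarrow0,
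\qquad\mu(u\otimes x_i)=ux_i.
\end{equation}
We identify $E$ with its image. Thus $E$ consists of the elements
$\sum_iu_i\otimes x_i$ with $\sum_iu_ix_i=0$.

\begin{pro}\label{pro:Gamma}
With the above notation, the following statements hold.
\begin{enumerate}
\item\label{it:G1} The formula
\begin{equation}\label{eq:action}
D(u\otimes x_i)=D(u)\otimes x_i+u\,\partial\big(D(x_i)\big),
\qquad\forall D\in\D,\ u\in U,
\end{equation}
defines an action of $\D$ on $U\otimes V$, and all maps in
Eq.~(\ref{eq:Magnus}) commute with $\D$.
\item\label{it:G2} The derivations with values in $J$ induce on $E$
exactly the operators
\begin{equation}\label{eq:gamma}
\varphi_{\mathbf w}\Big(\sum_iu_i\otimes x_i\Big)=\sum_iu_iw_i,
\qquad\mathbf w=(w_1,\dots,w_r)\in E^r.
\end{equation}
\item\label{it:G3} The space $\Gamma$ of these operators is closed under
composition, and $[D,\Gamma]\subseteq\Gamma$ for all $D\in\D$.
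\end{enumerate}
\end{pro}

\begin{proof}
(\ref{it:G1}). By Eq.~(\ref{eq:action}), $D(u\xi)=D(u)\xi+uD(\xi)$ for
$u\in U$ and $\xi\in U\otimes V$. Hence both $g=\partial D$ and
$g=D\partial$ satisfy
\[
g([a,b])=D(a)\,\partial b+a\,g(b)-D(b)\,\partial a-b\,g(a).
\]
They agree on the generators, so $\partial D=D\partial$. It follows that
commutators of derivations act as commutators, as one checks on the
elements $\partial x_i$. Since $\mu\partial$ is the natural map $F\to U$,
the map $\mu$ also commutes with $D$.

(\ref{it:G2}). A derivation with values in $J$ acts as zero on $U$, and
its values on the $x_i$ are arbitrary elements of $J$. So the assertion
follows from Eq.~(\ref{eq:action}).

(\ref{it:G3}). Each $\varphi_{\mathbf w}$ is $U$-linear. Therefore
$\varphi_{\mathbf w}\varphi_{\mathbf w'}=\varphi_{\mathbf w''}$ with
$w_i''=\varphi_{\mathbf w}(w_i')$. The derivations with values in $J$ form
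an ideal of $\D$, because $J$ is $\D$-stable.
\end{proof}

\subsection{Free abelian-by-nilpotent Lie algebras}

In this subsection we fix $d\geq1$ and put
\[
N=\gamma_{d+1}(F),\qquad Q=F/N,\qquad E=N/[N,N].
\]
The algebra $Q$ is finite-dimensional. Let $\Gamma$ be the algebra of
operators on $E$ given by Proposition~\ref{pro:Gamma} for $J=N$.

Give the homogeneous elements of $Q$ of degree $k$ the \textbf{weight}
$3^k$. Let $U(Q)^w$ be the span of the products of homogeneous elements of
total weight at least $w$. Since $3^{k+l}>3^k+3^l$, reordering a product
only adds terms of higher weight. By the Poincar\'e--Birkhoff--Witt
theorem, this is a filtration of kind (b) with $\gr U(Q)=S(Q)$. Put
$E^w=E\cap(U(Q)^w\otimes V)$. Then $\gr E$ is an $S(Q)$-submodule of
$S(Q)\otimes V$, so it is finitely generated.

\begin{pro}\label{pro:symbol}
Let $q\in F$ be homogeneous of degree $k\leq d$. The derivation
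$x_i\mapsto(\ad q)^d(x_i)$ has values in $N$. The operator
$\varphi_q\in\Gamma$ that it induces maps $E^w$ into $E^{w+3^kd}$, and its
symbol is the multiplication by $q^d$ on $\gr E$.
\end{pro}

\begin{proof}
This is a direct computation, which is given in the Appendix.
\end{proof}

\begin{thm}\label{thm:base}
Let $L=F/[N,N]$. For every $n\geq0$, the algebra $S(L^{\oplus n})$
satisfies the ACC on $\D$-stable ideals.
\end{thm}

\begin{proof}
The grading of $F$ induces a grading of $S(L^{\oplus n})$ with
finite-dimensional components. Every $\D$-stable ideal $I$ is graded,
since $\D$ contains the degree derivation. We pass to leading terms twice,
using filtrations of kind (b).

First filter $S(L^{\oplus n})$ by the powers of the ideal generated by
$E^{\oplus n}$. The associated graded algebra is
$S(Q^{\oplus n}\oplus E^{\oplus n})$. A derivation of $F$ with values in
$N$ preserves the filtration. Its symbol is the derivation that vanishes
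on $Q^{\oplus n}$ and acts on each copy of $E$ by the corresponding
element of $\Gamma$. Hence the ideal $\gr I$ is stable under the
derivations obtained in this way from all elements of $\Gamma$.

Next filter $S(Q^{\oplus n}\oplus E^{\oplus n})$ multiplicatively, using
the filtration $E^w$ on each copy of $E$ and placing $Q^{\oplus n}$ in
weight zero. The associated graded algebra is $S(M)$, where
\[
M=Q^{\oplus n}\oplus(\gr E)^{\oplus n}.
\]
Choose homogeneous elements $q_1,\dots,q_s\in F$ whose images form a basis
of $Q$. Let $A=\K[t_1,\dots,t_s]$ act on $M$ so that $t_j$ is zero on
$Q^{\oplus n}$ and is the multiplication by $q_j^d$ on each copy of
$\gr E$. Since $S(Q)$ is finite over $\K[q_1^d,\dots,q_s^d]$, the
$A$-module $M$ is finitely generated.

Let $a=t_{j_1}\cdots t_{j_m}$ with $m\geq1$. By
Proposition~\ref{pro:Gamma}~(\ref{it:G3}), the product
$\varphi_{q_{j_1}}\cdots\varphi_{q_{j_m}}$ belongs to $\Gamma$, so the
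derivation that it defines preserves $\gr I$. By
Proposition~\ref{pro:symbol}, the symbol of this derivation is $\delta_a$.
Thus $\gr(\gr I)$ is an ideal of $S(M)$ that is stable under $\delta_a$
for all $a\in A_+$. Theorem~\ref{thm:basis} and Lemma~\ref{lem:gr} finish
the proof.
\end{proof}

\begin{rmk}
For $d=1$ the weight filtration is unnecessary. In this case
$U(Q)=A=\K[t_1,\dots,t_r]$, and $\Gamma$ contains the multiplications by
all elements of $A_+$. So the derivations of the free metabelian Lie
algebra realize on $E$ the adjoint action of the whole ideal $A_+$ in
$\mathcal W(A,E)$.
\end{rmk}

\section{Nilpotent extensions and the local Specht property}\label{S3}

We first compare the stable subspaces of a relation module with right
modules over the enveloping algebra. We then apply the comparison to the
factors of a tensor power one at a time. Together with
Theorem~\ref{thm:base}, this proves the main theorem.

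In Subsections~\ref{ss:coord} and~\ref{ss:tensor}, $J$ is an arbitrary
$\D$-stable ideal of $F$. We put $L=F/J$, $U=U(L)$ and $E=J/[J,J]$, and
$\Gamma$ is as in Proposition~\ref{pro:Gamma}. We use the
Poincar\'e--Birkhoff--Witt filtration of $U$, which is of kind (a) and is
preserved by $\D$. Thus $\gr U=S(L)$.

\subsection{Coordinate submodules and second homology groups}\label{ss:coord}

Let $Y$ be a $\D$-module with a set $\Omega$ of further linear operators.
For a $\D$-module $W$, we let $\Omega$ act on the first factor of
$Y\otimes W$. A subspace is called \textbf{stable} if it is preserved by
$\Omega$ and by the diagonal action of $\D$.

An element of $Y\otimes E\subseteq Y\otimes U\otimes V$ is written
uniquely as $z=\sum_iz_i\otimes x_i$ with $z_i\in Y\otimes U$. We call the
$z_i$ its \textbf{coordinates}. For a right $U$-submodule $I$ of
$Y\otimes U$, let $IE\subseteq Y\otimes E$ be the image of $I\otimes E$
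under the map $y\otimes u\otimes w\mapsto y\otimes uw$.

\begin{lem}\label{lem:coord}
Let $Z\subseteq Y\otimes E$ be a stable subspace that is also preserved by
$\id\otimes\Gamma$. Let $I=I(Z)$ be the right $U$-submodule of
$Y\otimes U$ generated by the coordinates of the elements of $Z$. Then $I$
is stable and
\begin{equation}\label{eq:sandwich}
IE\subseteq Z\subseteq(I\otimes V)\cap(Y\otimes E).
\end{equation}
\end{lem}

\begin{proof}
The operators in $\Omega$ act coordinatewise and commute with the right
action of $U$, so they preserve $I$. For $z\in Z$ and $D\in\D$,
Eq.~(\ref{eq:action}) gives
\[
Dz=\sum_iD(z_i)\otimes x_i+\sum_iz_i\,\partial\big(D(x_i)\big).
\]
The coordinates of $Dz$ and of the last sum lie in $I$. Hence
$D(z_i)\in I$, and then $D(z_iu)=D(z_i)u+z_iD(u)\in I$ for all $u\in U$.

The second inclusion in Eq.~(\ref{eq:sandwich}) holds by definition. For
the first, fix $i$, $u\in U$ and $w\in E$. Take $w_i=uw$ and $w_j=0$ for
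$j\ne i$ in Eq.~(\ref{eq:gamma}). Then
$z_iuw=(\id\otimes\varphi_{\mathbf w})(z)\in Z$.
\end{proof}

\begin{lem}\label{lem:H2}
Let $I$ be a stable right $U$-submodule of $Y\otimes U$, and put
$B=(Y\otimes U)/I$. There is an isomorphism
\[
\big((I\otimes V)\cap(Y\otimes E)\big)/IE\;\cong\;H_2(L,B)
\]
commuting with $\Omega$ and $\D$, where these act on $H_2(L,B)$ through
the Chevalley--Eilenberg complex $B\otimes\Lambda^\bullet L$.
\end{lem}

\begin{proof}
Let $W$ be a left $U$-module with an action of $\D$ such that
$D(uw)=D(u)w+uD(w)$. Make $B\otimes W$ a right $L$-module by
$(b\otimes w)l=bl\otimes w-b\otimes lw$. The Chevalley--Eilenberg complex
$B\otimes W\otimes\Lambda^\bullet L$ computes
$\mathrm{Tor}^U_\bullet(B,W)$, and $\Omega$ and $\D$ act on it by chain
maps. A $\D$-equivariant short exact sequence of modules $W$ gives an
equivariant short exact sequence of complexes. So the connecting
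homomorphisms commute with $\Omega$ and $\D$.

Let $U_+$ be the augmentation ideal. We apply this to the two sequences
\[
0\to U_+\to U\to\K\to0,\qquad 0\to E\to U\otimes V\to U_+\to0
\]
contained in Eq.~(\ref{eq:Magnus}), which are equivariant by
Proposition~\ref{pro:Gamma}~(\ref{it:G1}). Their middle terms are free, so
\[
H_2(L,B)\cong\mathrm{Tor}_1^U(B,U_+)\cong
\ker\big(B\otimes_UE\to B\otimes V\big).
\]
It remains to note that $B\otimes_UE=(Y\otimes E)/IE$ and
$B\otimes V=(Y\otimes U\otimes V)/(I\otimes V)$.
\end{proof}

\begin{lem}\label{lem:Koszul}
Suppose that $Y\otimes S(L)\otimes\Lambda^2L$ satisfies the ACC on stable
$S(L)$-submodules. Then, for $B$ as in Lemma~\ref{lem:H2}, $H_2(L,B)$
satisfies the ACC on stable subspaces.
\end{lem}

\begin{proof}
Let $B_p$ be the image of $Y\otimes U_p$ in $B$. Filter the complex
$C=B\otimes\Lambda^\bullet L$ by taking
$\bigoplus_jB_{p-j}\otimes\Lambda^jL$ as its $p$-th term. This filtration
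is of kind (a) and is preserved by $\Omega$, by $\D$ and by the
differential. The part of the differential that involves the bracket of
$L$ lowers the filtration. Hence $\gr C$ is the Koszul complex of the
$S(L)$-module
\[
\gr B=(Y\otimes S(L))/\gr I.
\]

The cycles and the boundaries of $\gr C$ are stable $S(L)$-submodules. So
$H_2(\gr C)$ is a subquotient of $Y\otimes S(L)\otimes\Lambda^2L$, and it
satisfies the ACC on stable $S(L)$-submodules. On the Koszul complex, the
multiplication by $l\in L$ is homotopic to zero, a homotopy being the
exterior multiplication by $l$. Thus $L$ annihilates $H_2(\gr C)$, and
every subspace of it is an $S(L)$-submodule. Therefore $H_2(\gr C)$
satisfies the ACC on all stable subspaces.

Write $\mathrm{Cyc}$ and $\mathrm{Bd}$ for the cycles and the boundaries
in homological degree two. Then
\[
\mathrm{Bd}(\gr C)\subseteq\gr\mathrm{Bd}(C)\subseteq
\gr\mathrm{Cyc}(C)\subseteq\mathrm{Cyc}(\gr C).
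\]
So $\gr H_2(L,B)$ is a subquotient of $H_2(\gr C)$, compatibly with
$\Omega$ and $\D$. Now apply Lemma~\ref{lem:gr}.
\end{proof}

\begin{pro}\label{pro:step}
Suppose that $Y\otimes S(L)$ and $Y\otimes S(L)\otimes\Lambda^2L$ satisfy
the ACC on stable $S(L)$-submodules. Then $Y\otimes E$ satisfies the ACC
on the stable subspaces that are preserved by $\id\otimes\Gamma$.
\end{pro}

\begin{proof}
Let $Z_1\subseteq Z_2\subseteq\cdots$ be a chain of such subspaces. By
Lemma~\ref{lem:coord}, the spaces $\gr I(Z_j)$ form a chain of stable
$S(L)$-submodules of $Y\otimes S(L)$. By the hypothesis and
Lemma~\ref{lem:gr}, $I(Z_j)$ equals a fixed $I$ for all large $j$. For
these $j$, Eq.~(\ref{eq:sandwich}) and Lemma~\ref{lem:H2} identify the
$Z_j/IE$ with a chain of stable subspaces of $H_2(L,B)$. This chain
stabilizes by Lemma~\ref{lem:Koszul}.
\end{proof}

\subsection{Tensor powers of relation modules}\label{ss:tensor}

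For $c,n\geq0$, put
\[
Y(c,n)=E^{\otimes c}\otimes S(L^{\oplus n}).
\]
Let $\Omega(c,n)$ consist of the multiplications by the elements of
$L^{\oplus n}$ and of the operators from $\Gamma$ acting on any single
factor $E$.

\begin{pro}\label{pro:tensor}
Suppose that $S(L^{\oplus n})$ satisfies the ACC on $\D$-stable ideals for
every $n$. Then $Y(c,n)$ is $(\Omega(c,n)\cup\D)$-Noetherian for all
$c,n\geq0$.
\end{pro}

\begin{proof}
We use induction on $c$, for all $n$ at once. The case $c=0$ is the
hypothesis. Assume the assertion for $c$, and take $Y=Y(c,n)$ and
$\Omega=\Omega(c,n)$. We check the two hypotheses of
Proposition~\ref{pro:step}.

The first holds because $Y\otimes S(L)=Y(c,n+1)$. For the second, write
\[
Y(c,n+3)=Y\otimes S(L)\otimes S(L)\otimes S(L).
\]
In each of the last two factors, pass to the subquotient
$S(L)_+/S(L)_+^2\cong L$, on which the multiplications by $L$ act as zero.
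This shows that $Y\otimes S(L)\otimes L\otimes L$ satisfies the ACC on
stable $S(L)$-submodules. Hence so does its quotient
$Y\otimes S(L)\otimes\Lambda^2L$.

Since $Y\otimes E=Y(c+1,n)$, Proposition~\ref{pro:step} gives the
assertion for $c+1$.
\end{proof}

A derivation acts on all factors of $E^{\otimes c}$ at the same time,
whereas $\Omega(c,0)$ acts on them separately. The next lemma removes this
difference.

\begin{lem}\label{lem:separate}
If $E^{\otimes c}$ is $(\Omega(c,0)\cup\D)$-Noetherian, then it is
$\D$-Noetherian.
\end{lem}

\begin{proof}
By Proposition~\ref{pro:Gamma}~(\ref{it:G3}), $\Lambda=\K\,\id+\Gamma$ is
an associative subalgebra of $\mathrm{End}(E)$ normalized by $\D$. For
$\varphi\in\Gamma$, the element $p(\varphi)\in\Lambda^{\otimes c}$ acts on
$E^{\otimes c}$ as an element of $\D$. By Lemma~\ref{lem:power}, every
$\D$-stable subspace $Z$ of $E^{\otimes c}$ is therefore preserved by
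$(\Lambda^{\otimes c})^{\mathfrak S_c}$.

Let $X=\bigoplus_{\sigma\in\mathfrak S_c}E^{\otimes c}$, with
$\Lambda^{\otimes c}$ and $\D$ acting in the given way on each summand.
Then $X$ is $(\Omega(c,0)\cup\D)$-Noetherian. Define linear maps
$\iota:E^{\otimes c}\to X$ and $\rho:X\to E^{\otimes c}$ by
\[
\iota(z)=(\sigma z)_\sigma,\qquad
\rho\big((z_\sigma)_\sigma\big)=\frac1{c!}\sum_\sigma\sigma^{-1}z_\sigma.
\]
The subspace $\widehat Z=\Lambda^{\otimes c}\iota(Z)$ is preserved by
$\Lambda^{\otimes c}$. It is also preserved by $\D$, since $\D$ commutes
with $\iota$ and normalizes $\Lambda^{\otimes c}$.

For $f\in\Lambda^{\otimes c}$ and $z\in Z$, we have
\[
\rho\big(f\iota(z)\big)
=\Big(\frac1{c!}\sum_\sigma\sigma^{-1}f\sigma\Big)z\in Z,
\]
because the operator in parentheses lies in
$(\Lambda^{\otimes c})^{\mathfrak S_c}$. Taking $f=1$ as well, we get
$\rho(\widehat Z)=Z$. So $Z\mapsto\widehat Z$ is injective and preserves
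inclusions, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:transfer}
Let $J$ be a $\D$-stable ideal of $F$ and $L=F/J$. Suppose that
$S(L^{\oplus n})$ satisfies the ACC on $\D$-stable ideals for every $n$.
Then $F/\gamma_{c+1}(J)$ is $\D$-Noetherian for every $c\geq0$.
\end{thm}

\begin{proof}
The $\D$-module $F/\gamma_{c+1}(J)$ has a finite filtration whose factors
are $L$ and the spaces $\gamma_k(J)/\gamma_{k+1}(J)$ with $1\leq k\leq c$.
The module $L\cong S(L)_+/S(L)_+^2$ is $\D$-Noetherian by the hypothesis.
The iterated bracket gives a surjection of $\D$-modules
\[
E^{\otimes k}\longrightarrow\gamma_k(J)/\gamma_{k+1}(J),
\]
and $E^{\otimes k}$ is $\D$-Noetherian by Proposition~\ref{pro:tensor} and
Lemma~\ref{lem:separate}.
\end{proof}

\subsection{The local Specht property and its consequences}

Theorems~\ref{thm:base} and~\ref{thm:transfer} now give the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
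Let $N=\gamma_{d+1}(F)$ and $J=[N,N]$. The free algebra of rank $r$ in
$\fN_c\fA\fN_d$ is $F/\gamma_{c+1}(J)$. By Theorem~\ref{thm:base}, $J$
satisfies the hypothesis of Theorem~\ref{thm:transfer}. Hence
$F/\gamma_{c+1}(J)$ is $\D$-Noetherian. Its T-ideals correspond to the
T-ideals of $F$ containing $\gamma_{c+1}(J)$, which are $\D$-stable by
Subsection~\ref{ss:rel}. So they satisfy the ACC. The case $c=d=1$ is the
variety $\fA^3$.
\end{proof}

\begin{cor}\label{cor:basis}
Let $c,d\geq1$.
\begin{enumerate}
\item\label{it:C1} For every Lie algebra $G\in\fN_c\fA\fN_d$ and every
$r$, all identities of $G$ in $r$ variables follow from finitely many
identities of $G$.
\item\label{it:C2} Every subvariety of $\fN_c\fA\fN_d$ that is defined by
identities in a bounded number of variables is finitely based.
\item\label{it:C3} {\rm(Krasil'nikov \cite{Kra})} The variety $\fN_c\fA$
is Specht.
\end{enumerate}
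\end{cor}

\begin{proof}
The variety $\fN_c\fA\fN_d$ is defined by one identity. Modulo this
identity, every set of identities in $r$ variables is equivalent to a
finite subset by Theorem~\ref{thm:main}. This gives (\ref{it:C1}) and
(\ref{it:C2}). Item (\ref{it:C3}) follows from the case $d=1$ and
Proposition~\ref{pro:ladder}.
\end{proof}

In particular, a counterexample to the Specht problem of derived length
three would need identities in unboundedly many variables. The next
corollary is the corresponding statement for identities of
representations.

\begin{cor}
Let $L$ be a free Lie algebra of finite rank in $\fA\fN_d$. Then $U(L)$
satisfies the ACC on the left ideals that are preserved by all
endomorphisms of $L$.
\end{cor}

\begin{proof}
Such a left ideal $I$ is $\D$-stable, by the argument at the beginning of
Subsection~\ref{ss:rel}. So $\gr I$ is a $\D$-stable ideal of $S(L)$, and
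Theorem~\ref{thm:base} and Lemma~\ref{lem:gr} apply.
\end{proof}

We use the same notation for varieties of groups.

\begin{cor}
Let $G$ be a free group of finite rank in the variety of groups
$\fN_c\fA\fN_d$, for example a free solvable group of derived length
three. Then $G$ satisfies the ACC on the fully invariant subgroups $H$ for
which $G/H$ is residually torsion-free nilpotent.
\end{cor}

\begin{proof}
Take $\K=\mathbb Q$. Let $\Phi$ be the free group on $x_1,\dots,x_r$ and
$\Phi_n=\gamma_n(\Phi)$, so that
$F=\bigoplus_n(\Phi_n/\Phi_{n+1})\otimes\mathbb Q$. Replace $H$ by its
preimage in $\Phi$, and put
\[
\gr H=\bigoplus_n\big((H\cap\Phi_n)\Phi_{n+1}/\Phi_{n+1}\big)
\otimes\mathbb Q.
\]
Group commutators induce the bracket of $F$. Hence $\gr H$ contains
$\gamma_{c+1}([N,N])$, where $N=\gamma_{d+1}(F)$.

The space $\gr H$ is preserved by all integral linear substitutions of the
generators. By Zariski density it is preserved by the derivations of
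degree zero. Now let $k\geq1$ and $w_i\in\Phi_{k+1}$, and let $\psi$ be the
endomorphism $x_i\mapsto x_iw_i$. For $h\in H\cap\Phi_n$, the element
$h^{-1}\psi(h)$ lies in $H\cap\Phi_{n+k}$. Its class is the value, on the
class of $h$, of the derivation that sends each $x_i$ to the class of
$w_i$. So $\gr H$ is $\D$-stable. By Theorems~\ref{thm:base}
and~\ref{thm:transfer}, it stabilizes along every ascending chain.

If $H\subseteq H'$ and $\gr H=\gr H'$, then $H'\Phi_n/H\Phi_n$ is finite
for every $n$. Thus $H'/H$ has trivial image in every torsion-free
nilpotent quotient of $\Phi/H$, and $H'=H$.
\end{proof}

\begin{rmk}
The assumption on the characteristic cannot be dropped. Over an infinite
field of characteristic two, $\fN_2\fA$ is not Specht (\cite{VL}). By
Proposition~\ref{pro:ladder}, $\fN_2\fA\fA$ is not locally Specht over
such a field.
\end{rmk}

\begin{rmk}
By Theorem~\ref{thm:transfer} and Eq.~(\ref{eq:ladder}), the Specht
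property of $\fA^3$ would follow from the analogue of
Theorem~\ref{thm:base} for the free algebras of finite rank in $\fA^3$.
Our proof of Theorem~\ref{thm:base} does not extend to them, since it
needs an abelian ideal of finite codimension.
\end{rmk}

\section*{Appendix: Proof of Proposition~\ref{pro:symbol}}

The element $(\ad q)^d(x_i)$ has degree $kd+1>d$, so it lies in $N$. Let
$x$ be one of the generators. By Eq.~(\ref{eq:Fox}) and induction on the
exponent,
\begin{equation}\label{eq:A1}
\partial\big((\ad q)^d(x)\big)
=q^d\otimes x-\sum_{b=0}^{d-1}q^{d-1-b}\,(\ad q)^b(x)\,\partial q .
\end{equation}
In $U(Q)$ we have $q^ay=\sum_{l=0}^a\binom al(\ad q)^l(y)\,q^{a-l}$ for
all $y\in Q$. Therefore
\begin{equation}\label{eq:A2}
\sum_{b=0}^{d-1}q^{d-1-b}\,(\ad q)^b(x)
=\sum_{m=0}^{d-1}\binom dm(\ad q)^m(x)\,q^{d-1-m}.
\end{equation}

Let $e=\sum_iu_i\otimes x_i\in E^w$, so that all $u_i$ lie in $U(Q)^w$. By
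Eqs.~(\ref{eq:gamma}), (\ref{eq:A1}) and (\ref{eq:A2}),
\begin{equation}\label{eq:A3}
\varphi_q(e)=\sum_iu_iq^d\otimes x_i
-\sum_{m=0}^{d-1}\binom dm\sum_iu_i\,(\ad q)^m(x_i)\,q^{d-1-m}\,\partial q .
\end{equation}
The term with $m=0$ vanishes, because $\sum_iu_ix_i=0$.

Let $m\geq1$. The element $(\ad q)^m(x_i)$ of $Q$ is either zero or
homogeneous of degree $mk+1$. In the latter case its weight is
\[
3^{mk+1}\geq3^{m+k}>(m+1)3^k .
\]
Hence the $m$-th term in Eq.~(\ref{eq:A3}) has weight greater than
\[
w+(m+1)3^k+(d-1-m)3^k=w+3^kd .
\]
It follows that $\varphi_q(e)\in E^{w+3^kd}$ and
\[
\varphi_q(e)\equiv\sum_iu_iq^d\otimes x_i
\pmod{U(Q)^{w+3^kd+1}\otimes V}.
\]
Since $\gr U(Q)=S(Q)$ is commutative, the symbol of $\varphi_q$ is the
multiplication by $q^d$. \hfill$\Box$

\end{document}
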